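\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\M{\overline M}
\newcommand\Q{\mathbb Q}
\newcommand\E{\mathbb E}
\newcommand\Mrt{M^{rt}_{g,n}}
\newcommand\Alt{\operatorname{Alt}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}

\title{The length of the tautological ring of curves with rational tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
Faber and Pandharipande showed that the partitions occurring in the
$\Sigma_n$-representation $R^*(\Mrt)$ have at most $(n+g)/2$ parts.
We prove that $g$ can be replaced by a quantity of order $\sqrt g$, and
that this order is optimal. The length is determined exactly in all
degrees up to the middle, in all degrees for $g\le 15$, and in all
degrees of the Gorenstein quotient. The main step is a vanishing theorem:
classes in $R^d(M_{g,n})$ which are alternating in $p$ markings are zero
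for $d>g-\lfloor p^2/4\rfloor$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}
Let $g\ge2$, and let $\Mrt$ be the moduli space of stable $n$-pointed
curves with a nonsingular component of genus $g$. The symmetric group
$\Sigma_n$ acts on the tautological Chow ring $R^*(\Mrt)$. The
{\em length} $\ell(V)$ of a representation $V$ of $\Sigma_n$ is the
largest number of parts of a partition occurring in $V$.

Faber and Pandharipande \cite{FP} bounded the lengths of the tautological
rings for stable curves, curves of compact type, and curves with rational
tails, as a test for non-tautological classes. In the last case their
theorem reads
\begin{equation}\label{fp}
\ell(R^k(\Mrt))\le\min(k+1,\ g-1+n-k).
\end{equation}
They verified sharpness for $g=2$ and $n\le4$. The corresponding bound in
genus $0$ is always sharp, by Bergstr\"om and Minabe \cite{BM}.

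We show that \eqref{fp} is far from sharp in high genus. It allows the
length to exceed $n/2$ by about $g/2$, whereas the largest possible excess
has order $\sqrt g$. For $g=n=100$, for example, \eqref{fp} allows length
$100$, and the length of the ring is exactly $55$. The precise results are
stated in Section \ref{bounds}. In a range of degrees above the middle,
our upper and lower bounds do not meet. The remaining cases are described
in Section \ref{open}.

\subsection{Vanishing}
Ionel \cite{I1}, extending work of Looijenga \cite{L1}, proved in
cohomology that the tautological ring of $M_{g,n}$ vanishes from degree
$g$ on. Buryak, Shadrin, and Zvonkine \cite{BSZ} showed that degree $g-1$
is spanned by the classes $\psi_i^{g-1}$, and so has length at most $2$.
In Section \ref{van}, we find a vanishing degree for every partition,
which drops quadratically with the number of parts.

The only geometric input is the relation $\Theta^{g+1}=0$ on the universal
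Jacobian, which we put in the required form in Section \ref{taut}. Its use
as a source of tautological relations is due to Morita \cite{Mo} and
Randal-Williams \cite{RW}. Clader, Grushevsky, Janda, and Zakharov
\cite{CGJZ} deduced Ionel's vanishing from it. Our method is to add many
auxiliary markings and to take leading terms in their weights. The
generating series are similar to those of \cite{I2,PP}, and the
hypergeometric series of Faber and Zagier appears in the last step.

\subsection{Representation theory}
The upper bounds for rational tails are deduced in Section \ref{rt} by
studying representations induced from strata, as in \cite{FP}. The lower
bounds are proven in Section \ref{sharp} from Faber's formula for
$\lambda_g\lambda_{g-1}$ integrals.

In the stable range of degrees, the $\Sigma_n$-action can be read off from
Looijenga's calculation \cite{L2}. Length bounds for $M_{g,n}$ which are
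linear in the degree also follow from representation stability \cite{JR}.
A decomposition by symplectic representations was studied by Petersen,
Tavakol, and Yin \cite{PTY}, who proved that $R^*(\Mrt)$ is Gorenstein for
$g\le4$.

\section{Length bounds}\label{bounds}

\subsection{Rational tails}
All Chow rings have $\Q$-coefficients, and $g\ge2$ throughout.

\begin{thm}\label{main}
Let $1\le l\le n$, and put $p=2l-n$ and $e=k-(n-l)$.
\begin{enumerate}
\item[(i)] If $p\le1$, then $\ell(R^k(\Mrt))\ge l$ if and only if
$$l-1\le k\le g-1+n-l.$$
\item[(ii)] If $p\ge1$, a necessary condition for $\ell(R^k(\Mrt))\ge l$ is
$$\binom p2\le e\le g-\left\lfloor\frac{p^2}4\right\rfloor.$$
\item[(iii)] If $p\ge1$, a sufficient condition for
$\ell(R^k(\Mrt))\ge l$ is
$$\binom p2\le e\le g-1-\binom{p-1}2.$$
\end{enumerate}
\end{thm}

In the same notation, \eqref{fp} is the condition $p-1\le e\le g-1$.
Conditions (ii) and (iii) coincide for $p=2,3,4$.

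Integration against $\lambda_g\lambda_{g-1}$ defines the socle evaluation
\cite{F},
$$\epsilon:R^{g-2+n}(\Mrt)\to\Q.$$
The {\em Gorenstein quotient} $\overline R^*(\Mrt)$ is the quotient by the
kernel of the pairing $\epsilon(\alpha\beta)$. For $n\ge1$ and $k\ge0$, let
$$\mathsf L(n,k)=\begin{cases}
k+1&\text{if }2k<n,\\[3pt]
\min\left(n,\left\lfloor\frac{n+1+\sqrt{2k-n+1}}2\right\rfloor\right)
&\text{if }2k\ge n.\end{cases}$$

\begin{cor}\label{exact}
Let $k,k'\ge0$ satisfy $k+k'=g-2+n$. Then
$$\ell(\overline R^k(\Mrt))=\mathsf L(n,\min(k,k')).$$
The same formula gives $\ell(R^k(\Mrt))$ if $k\le k'$, or $g\le15$, or
$2k'\le n+12$.
\end{cor}

\begin{cor}\label{total}
For all $n\ge1$,
$$\min\left(n,\left\lfloor\frac n2+\frac{1+\sqrt{g-1}}2\right\rfloor\right)
\le\ell(R^*(\Mrt))\le\frac n2+\frac{1+2\sqrt{3g+1}}6\,.$$
\end{cor}

\subsection{Nonsingular curves}
The upper limit for $e$ in Theorem \ref{main}(ii) comes from a constraint
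on the whole shape of a partition.

\begin{thm}\label{smooth}
Suppose a partition with columns of lengths $p_1,p_2,\ldots$ occurs in
$R^d(M_{g,n})$. Then
$$\sum_c\binom{p_c}2\ \le\ d\ \le\
g-\sum_c\left\lfloor\frac{p_c^2}4\right\rfloor.$$
\end{thm}

\subsection{Alternation}
For $F\subset\{1,\ldots,n\}$, let $\Alt_F$ be the signed sum of the
permutations of $F$. We use two standard facts. By the branching rule,
$\ell(V)\ge|F|$ if and only if $\Alt_FV\ne0$, for $F$ nonempty. If a
partition occurs in $V$ and the sets $F_c$ are the columns of a tableau of
that shape, then $\prod_c\Alt_{F_c}$ is nonzero on $V$.

\section{Tautological classes}\label{taut}

\subsection{Definitions}
Let $C^n$ be the $n$-th fiber power of the universal curve over $M_g$. The
ring $R^*(C^n)$ is generated by the classes $\kappa_j$ pulled back from
$M_g$, the relative canonical classes $K_i$, and the diagonals $D_{ij}$.
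For distinct indices,
\begin{equation}\label{rules}
D_{ij}^2=-K_iD_{ij},\qquad K_iD_{ij}=K_jD_{ij},\qquad
D_{ij}D_{jk}=D_{ij}D_{ik}.
\end{equation}
Push-forward along the map $\pi$ forgetting the last point is determined
by \eqref{rules}, the projection formula, and
\begin{equation}\label{push}
\pi_*D_{in}=1,\qquad\pi_*K_n^{j+1}=\kappa_j,
\end{equation}
where $\kappa_{-1}=0$ and $\kappa_0=2g-2$.

Let $Q_n^*$ be the quotient of $R^*(C^n)$ by the ideal generated by the
diagonals. It is generated by the $\kappa_j$ and $K_i$, and it surjects
onto $R^*(M_{g,n})$. We will prove Theorem \ref{smooth} for $Q_n^d$.

\begin{prop}\label{inj}
The pull-back $Q_n^*\to Q_{n+1}^*$ is injective.
\end{prop}

\begin{proof}
Let $\omega=K_{n+1}+\sum_{j\le n}D_{j,n+1}$. By \eqref{rules},
$$\omega D_{i,n+1}=D_{i,n+1}\sum_{j\le n,\ j\ne i}D_{ij}.$$
Hence $\alpha\mapsto\pi_*(\omega\alpha)$ descends to a map
$Q_{n+1}^*\to Q_n^*$. Its composition with the pull-back is multiplication
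by $2g-2+n$.
\end{proof}

\subsection{The theta relation}
Integers $w_1,\ldots,w_N$ with sum $0$ define an Abel--Jacobi map from
$C^N$ to the universal Jacobian. The symmetric theta class, trivialized
along the zero section, pulls back to
$$\Theta(w)=\frac12\sum_iw_i^2K_i-\sum_{i<j}w_iw_jD_{ij},$$
see \cite{H,GZ}. By the decomposition of Deninger and Murre \cite{DM},
\begin{equation}\label{theta}
\Theta(w)^{g+1}=0\in R^{g+1}(C^N),
\end{equation}
see also \cite{CGJZ}. The left side is polynomial in $w$, so \eqref{theta}
holds identically on the hyperplane $\sum w_i=0$.

\subsection{Gaussian series}
Let $v_0,v_1,\ldots$ be variables, and let $\partial$ be the derivation
with $\partial v_k=v_{k+1}$. We give $v_k$ {\em degree} $1$ and
{\em weight} $k-2$. Write
$$V(y)=\sum_{k\ge0}v_k\frac{y^k}{k!},\qquad
\E_z[f]=\big(e^{z\partial_y^2/2}f\big)(0).$$
Thus $\E_z$ is the formal Gaussian mean with variance $z$, and
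$\E_z[e^{by}]=e^{b^2z/2}$. Define formal series in the $v_k$ by
$$Z=\E_z[e^{-V/z}],\qquad W=z\log Z,\qquad
E(b,z)=\frac{\E_z[e^{by-V/z}]}Z\,.$$

\begin{prop}\label{gauss}
We have $W=\sum_{j\ge0}W_jz^j$, where $W_j$ has weight $2j-2$ and no
constant term. The series $Y=\partial W_0$ is divisible by $v_1$, and
\begin{equation}\label{E}
E(b,z)=\exp\Big(\frac{b^2z}2+\sum_{k\ge1}\frac{b^kz^{k-1}}{k!}\,
\partial^kW\Big).
\end{equation}
\end{prop}

\begin{proof}
The series $W$ is the value at $t=1$ of
$W(t)=z\log\big(e^{tz\partial^2/2}e^{-v_0/z}\big)$, which satisfies
$$\frac{dW}{dt}=\frac12\big((\partial W)^2+z\,\partial^2W\big),\qquad
W(0)=-v_0.$$
By induction on $i$, the coefficient of $t^i$ is a combination of
monomials $z^jv_{k_1}\cdots v_{k_r}$ with
$$j\ge0,\qquad r\ge1,\qquad j+r=i+1,\qquad k_1+\cdots+k_r=2i.$$
The first claim follows. At $z=0$, the series $Y(t)=\partial W(t)$
satisfies $dY/dt=Y\partial Y$ and $Y(0)=-v_1$, so it is divisible by $v_1$.
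Finally,
$$\E_z[e^{by}f(y)]=e^{b^2z/2}\,\E_z[f(y+bz)],$$
and replacing $V(y)$ by $V(y+bz)$ is the automorphism $e^{bz\partial}$.
This gives \eqref{E}.
\end{proof}

\subsection{Push-forwards}
For a polynomial $P$ homogeneous of degree $r$ in $v$, let
$\widehat P(a_1,\ldots,a_r)$ be the coefficient of $t_1\cdots t_r$ after
the substitution $V(y)=\sum_jt_je^{a_jy}$. This is the polarization of
$P$, so it determines $P$. Moreover,
\begin{equation}\label{polar}
\widehat{\partial P}=(a_1+\cdots+a_r)\widehat P.
\end{equation}
Consider the series with coefficients in $Q_N^*$,
$$G_N=\exp\Big(-\sum_{j\ge0}\kappa_jW_{j+1}\Big)\prod_{i=1}^NE(b_i,K_i).$$
Its part $G_N^{d,r}$ of codimension $d$ and of degree $r$ in $v$ is a
polynomial in $b$ and $v$.

\begin{prop}\label{rel}
If $r>g-d$, then $\widehat{G_N^{d,r}}$ vanishes on the hyperplane
$\sum a_j+\sum b_i=0$.
\end{prop}

\begin{proof}
Let $\Theta=\Theta(b_1,\ldots,b_N,a_1,\ldots,a_r)$, and let
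$\pi:C^{N+r}\to C^N$ be the projection. By \eqref{theta}, it suffices to
prove
\begin{equation}\label{gen}
\pi_*e^\Theta=\sum_d\widehat{G_N^{d,r}}\quad\text{in }Q_N^*.
\end{equation}
The rules \eqref{rules} and \eqref{push} express the left side as a
universal series in $K_1,\ldots,K_N$ and
$\kappa_{-1},\kappa_0,\kappa_1,\ldots$. We compute this series in a model
which obeys the same rules.

Replace the curve by a finite set $T$, with a variable $z_s$ for each
$s\in T$. Classes are functions of points $s_1,s_2,\ldots\in T$, with
$$K_i=z_{s_i},\quad D_{ij}=-z_{s_i}\delta_{s_is_j},\quad
\kappa_j=-\sum_sz_s^j,\quad \pi_*f=-\sum_s\frac{f(s)}{z_s}\,.$$
Take $s_1,\ldots,s_N$ distinct, so that the diagonals among them vanish.
In the model, $\Theta=\frac12\sum_sz_sw_s^2$, where $w_s$ is the sum of
the $a_j$ and $b_i$ placed at $s$. Put $b(s_i)=b_i$ for $i\le N$, and
$b(s)=0$ for all other $s$. Then $\pi_*e^\Theta$ is the coefficient of
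$t_1\cdots t_r$ in
$$\prod_{s\in T}\E_{z_s}\big[e^{b(s)y-V/z_s}\big]
=\exp\Big(\sum_s\frac{W(z_s)}{z_s}\Big)\prod_{i=1}^NE(b_i,K_i),$$
where $V=\sum t_je^{a_jy}$. The exponent equals
$-\sum_{j\ge-1}\kappa_jW_{j+1}$. As $T$ and the $z_s$ vary, the values of
any finite collection of the $\kappa_j$ and $K_i$ are Zariski dense. We
have therefore found the universal series. Setting $\kappa_{-1}=0$ yields
\eqref{gen}.
\end{proof}

\section{Vanishing}\label{van}

\subsection{A continued fraction}
Write $E(b,z)=\sum_kh_k(z)\,b^k/k!$. By Proposition \ref{gauss}, the
coefficient $[z^i]h_k$ has weight $2i-k$. Let $\bar h_k\in\Q[[z]]$ be the
value of $h_k$ for $V=-y^3/3$, that is, for $v_3=-2$ and all other
variables zero. Let $U_k$ be the $\Q$-span of $\bar h_0,\ldots,\bar h_k$.

\begin{prop}\label{pade}
For every $i\ge0$, the space $U_{\lfloor3i/2\rfloor}$ contains a series
$u_i=z^i+O(z^{i+1})$.
\end{prop}

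\begin{proof}
The identity $\E_z[yf]=z\E_z[f']$, with $f=y^ke^{y^3/3z}$, gives
$$kz\,\bar h_{k-1}=\bar h_{k+1}-\bar h_{k+2}.$$
Hence $zU_k\subset U_{k+3}$. Using rising factorials, define the series
$$\Phi(\alpha,\beta)=\sum_{i\ge0}\frac{(\alpha)_i(\beta)_i}{i!}(6z)^i,$$
which is symmetric in $\alpha$ and $\beta$. Comparing ratios of
consecutive terms, we find for $V=-y^3/3$,
\begin{align*}
Z&=\sum_{i\ge0}\frac{(6i-1)!!}{3^{2i}(2i)!}z^i
=\Phi(\tfrac16,\tfrac56),\\
Z\bar h_1&=\sum_{i\ge0}\frac{(6i+3)!!}{3^{2i+1}(2i+1)!}z^{i+1}
=z\,\Phi(\tfrac56,\tfrac76).
\end{align*}
Let $\alpha_0=\frac16$, $\alpha_1=\frac56$, and $\alpha_{i+2}=\alpha_i+1$.
Put
$$u_i=z^i\,\Phi(\alpha_i,\alpha_{i+1})/Z,$$
so $u_0=\bar h_0$ and $u_1=\bar h_1$. The contiguity relation
$$\Phi(\alpha+1,\beta)-\Phi(\alpha,\beta)
=6\beta z\,\Phi(\alpha+1,\beta+1)$$
holds term by term. It gives the recursion of Gauss's continued fraction,
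$$6\alpha_{i+1}u_{i+2}=u_{i+1}-zu_i.$$
The Proposition follows by induction on $i$.
\end{proof}

\subsection{Proof of Theorem \ref{smooth}}
Suppose the partition occurs in $Q_n^d$, and let $F_1,F_2,\ldots$ be the
columns of a tableau of that shape. A monomial in the $\kappa_j$ and $K_i$
survives $\prod_c\Alt_{F_c}$ only if the exponents of the $K_i$ are
distinct along each column. Hence $d\ge\sum_c\binom{p_c}2$. It remains to
bound
$$m=g-d$$
from below.

\subsubsection{Auxiliary markings}
Choose $N>n$ so that the set $X=\{n+1,\ldots,N\}$ satisfies
\begin{equation}\label{many}
2^{|X|-1}>2d.
\end{equation}
By Proposition \ref{inj}, there is a nonzero functional $\phi:Q_N^d\to\Q$
which is alternating in each $F_c$. We extend $\phi$ by zero to the other
codimensions.

For a multi-index $J=(J_i)_{i\in X}$, write $K^J=\prod_{i\in X}K_i^{J_i}$.
Let $j\le d$ be the largest value of $|J|$ for which the functional
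$\phi(K^J\,\cdot\,)$ is nonzero on polynomials in the $\kappa$ classes and
$K_1,\ldots,K_n$.

In the exponent of \eqref{E}, every term $b^kz^i$ has $k<2i$, except for
$bY$ and $b^2zS/2$, where $S=1+\partial Y$. Therefore
$$G_N=G_n\cdot e^{Y\sum_{i\in X}b_i}\cdot\sum_JH_JK^J,$$
where $H_J$ is a polynomial of degree $2|J|$ in $(b_i)_{i\in X}$, with
coefficients depending on $v$. Its leading form is
$$(S/2)^{|J|}\prod_{i\in X}\frac{b_i^{2J_i}}{J_i!}\,.$$

\subsubsection{Leading terms}
Let $A=(A_i)_{i\in X}$ lie on the hyperplane $\sum A_i=0$. Fix $r>m$, let
$$\sigma=a_1+\cdots+a_r+b_1+\cdots+b_n,$$
and substitute
$$b_i=A_i\quad(n<i<N),\qquad b_N=A_N-\sigma$$
in $\phi\big(\widehat{G_N^{d,r}}\big)$. The result is zero by Proposition
\ref{rel}. We take its homogeneous part of degree $2j$ in $A$.

The sum $\sum_{i\in X}b_i=-\sigma$ does not depend on $A$. Terms with
$|J|<j$ have smaller degree in $A$, and terms with $|J|>j$ are killed by
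$\phi$. By \eqref{polar}, multiplication by $\sigma$ corresponds to the
operator
$$\nabla=\partial+b_1+\cdots+b_n.$$
We conclude that, on the hyperplane, the series
\begin{equation}\label{symbol}
\sum_{|J|=j}\frac{A^{2J}}{J!}\ \sum_{k\ge0}\frac{(-\nabla)^k}{k!}
\Big(Y^kS^j\,\phi(K^JG_n)\Big)
\end{equation}
has no terms of degree greater than $m$ in $v$.

From now on, set $v_0=v_1=v_2=0$. Recall that $v_1$ divides $Y$. When at
most $k$ derivatives are applied to $v_1^k$, with $k\ge1$, every resulting
monomial contains $v_1$ or $v_2$. Hence only the term $k=0$ of
\eqref{symbol} remains, and $S$ becomes $1$. The series \eqref{symbol}
reduces to
$$\sum_{|J|=j}\frac{A^{2J}}{J!}\,\phi(K^JG_n).$$

A polynomial which is even in each $A_i$ and vanishes on $\sum A_i=0$
vanishes on all the $2^{|X|-1}$ hyperplanes $\sum\pm A_i=0$. If its degree
is $2j$, it is zero by \eqref{many}. Therefore each series $\phi(K^JG_n)$
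with $|J|=j$ has no terms of degree greater than $m$ in $v$.

Fix such a $J$ with $\phi(K^J\,\cdot\,)\ne0$. For $I=(I_1,\ldots,I_n)$, let
$$c_I=\phi\Big(K^JK_1^{I_1}\cdots K_n^{I_n}
\exp\Big(-\sum_{i\ge1}\kappa_iW_{i+1}\Big)\Big)\in\Q[v_3,v_4,\ldots].$$
The term $\kappa_0W_1$ has disappeared, since $W_1$ has weight $0$ and the
remaining variables have positive weight. Taking coefficients in
$b_1,\ldots,b_n$, we have shown that for all $k_1,\ldots,k_n\ge0$,
\begin{equation}\label{degree}
\sum_Ic_I\prod_{i=1}^n[z^{I_i}]h_{k_i}
\quad\text{has no terms of degree greater than }m.
\end{equation}

The polynomial $c_I$ has weight $2(d-j-|I|)$, and it is alternating in the
entries of $I$ along each $F_c$. By homogeneity,
$$W_i=-\frac{v_{2i}}{2^i\,i!}
+\big(\text{a polynomial in }v_3,\ldots,v_{2i-1}\big),\qquad i\ge2.$$
So $W_2,W_3,\ldots$ are algebraically independent, and the $c_I$ are not
all zero.

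\subsubsection{Reduction to a cubic}
Regard the $c_I$ as polynomials in $v_4,v_5,\ldots$ over $\Q[v_3]$. Among
all monomials occurring in them, choose one, $\mu$, of least degree. Its
coefficient in $c_I$ is a constant multiple of $v_3^{w-2|I|}$, where
$$w=2(d-j)-\operatorname{weight}(\mu).$$
Let $\gamma_I$ be the value of this coefficient at $v_3=-2$. Only finitely
many $\gamma_I$ are nonzero, so
$$\gamma(f_1,\ldots,f_n)=\sum_I\gamma_I\prod_i[z^{I_i}]f_i$$
is a multilinear form on $\Q[[z]]$.

No proper divisor of $\mu$ occurs in any $c_I$. Hence the coefficient of
$\mu$ in \eqref{degree} takes the value
$\gamma(\bar h_{k_1},\ldots,\bar h_{k_n})$ at $v_3=-2$. By homogeneity,
this coefficient is a constant multiple of $v_3^{w-\sum k_i}$. Therefore
\begin{equation}\label{zero}
\gamma(\bar h_{k_1},\ldots,\bar h_{k_n})=0
\quad\text{whenever}\quad\sum_ik_i<w-m.
\end{equation}

Choose $I$ with $\gamma_I\ne0$ and $|I|$ maximal. Then $w\ge2|I|$, and the
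series of Proposition \ref{pade} satisfy
$$\gamma(u_{I_1},\ldots,u_{I_n})=\gamma_I\ne0.$$
By \eqref{zero}, we must have $\sum_i\lfloor3I_i/2\rfloor\ge w-m$. So
$$m\ \ge\ \sum_{i=1}^n\big(2I_i-\lfloor3I_i/2\rfloor\big)
=\sum_{i=1}^n\lceil I_i/2\rceil.$$
The entries of $I$ along $F_c$ are distinct. Their contribution is
therefore at least
$$\sum_{i=0}^{p_c-1}\lceil i/2\rceil=\lfloor p_c^2/4\rfloor.$$
This proves Theorem \ref{smooth} for $Q_n^d$, and hence for
$R^d(M_{g,n})$. \qed

\section{Representation theory}\label{rt}

\subsection{Strata}
A set partition $\mathcal P$ of the markings into $s$ blocks determines a
gluing map
$$\xi_{\mathcal P}:M^{rt}_{g,s}\times
\prod_{B\in\mathcal P,\ |B|\ge2}\M_{0,B\cup\{\star\}}\to\Mrt.$$
We call the blocks with at least two elements {\em tails}. By \cite{GP},
$R^*(\Mrt)$ is spanned by the classes
\begin{equation}\label{strata}
\xi_{\mathcal P*}\Big(\theta\otimes\bigotimes_B\tau_B\Big),
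\end{equation}
where $\theta$ is a monomial in the $\psi$ and $\kappa$ classes and
$\tau_B\in R^{c_B}(\M_{0,B\cup\{\star\}})$ for some $c_B$. Let
$\mathcal F_s$ be the span of the classes \eqref{strata} with at most $s$
blocks.

On $M^{rt}_{g,s}$, the classes \eqref{strata} with at least one tail span
an ideal. By the standard comparison formulas, this ideal contains the
pull-backs of the diagonals of $C^s$, and modulo the ideal the $\psi$ and
$\kappa$ classes come from $R^*(C^s)$. Hence
$\mathcal F_s/\mathcal F_{s-1}$ is a $\Sigma_n$-equivariant quotient of
\begin{equation}\label{graded}
\bigoplus_{|\mathcal P|=s}Q_s^*\otimes
\bigotimes_BR^*(\M_{0,B\cup\{\star\}}).
\end{equation}

For the tails, we use the genus $0$ bound of \cite{FP},
$$\ell(R^c(\M_{0,N}))\le\min(c+1,\ N-c-2).$$
It shows that $\Alt_{F\cap B}\tau_B\ne0$ implies
\begin{equation}\label{tail}
|F\cap B|\le c_B+1\le|B\setminus F|.
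\end{equation}
If $F\cap B$ is empty, \eqref{tail} holds for dimension reasons.

\subsection{Proof of Theorem \ref{main}(ii)}
Suppose $\Alt_FR^k(\Mrt)\ne0$ with $|F|=l$. Then $\Alt_F$ is nonzero on a
homogeneous tensor $\theta\otimes\bigotimes\tau_B$ in \eqref{graded}, with
$$\theta\in Q_s^d,\qquad k=d+\sum_B(c_B+1).$$
Let $F_0\subset F$ consist of the markings which lie in no tail, and let
$q=|F_0|$. The operator $\Alt_F$ is a left multiple of
$\Alt_{F_0}\prod_B\Alt_{F\cap B}$. So $\Alt_{F_0}\theta\ne0$, and
\eqref{tail} holds for every tail. Theorem \ref{smooth} for $Q_s^d$ and the
sum of the inequalities \eqref{tail} give
$$\binom q2\le d\le g-\left\lfloor\frac{q^2}4\right\rfloor,
\qquad l-q\le k-d\le n-l.$$
In particular, $q\ge2l-n=p\ge1$. Both $\binom q2-q$ and
$\lfloor q^2/4\rfloor$ are nondecreasing for $q\ge1$. Since $l-p=n-l$, we
obtain
$$\binom p2+n-l\ \le\ k\ \le\
g-\left\lfloor\frac{p^2}4\right\rfloor+n-l,$$
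as claimed. \qed

\section{Sharpness}\label{sharp}

\subsection{The Vandermonde class}
The evaluation $\epsilon$ factors through push-forward to $M_g$. It is
therefore defined on $R^*(C^n)$ as well, compatibly with pull-back along
the proper birational map $\Mrt\to C^n$.

We call a triple $(l,b,k)$ {\em realized} if there is a class
$\alpha\in R^k(C^{l+b})$, alternating in $l$ of the points, with
$\epsilon(\alpha\alpha')\ne0$ for some $\alpha'\in R^*(C^{l+b})$. In that
case, $\overline R^k(M^{rt}_{g,l+b})$ has length at least $l$.

\begin{prop}\label{vand}
If $p\ge1$ and $\binom p2\le e\le g-1-\binom{p-1}2$, then $(p,0,e)$ is
realized.
\end{prop}

\begin{proof}
Faber's formula \cite{F}, proven in \cite{GeP,Gi} and in \cite{LX}, states
\begin{equation}\label{faber}
\epsilon(\psi_1^{a_1}\cdots\psi_p^{a_p})=
\frac{(2g-3+p)!}{\prod_i(2a_i-1)!!}\cdot\frac{|B_{2g}|}{2^{2g-1}(2g)!}
\end{equation}
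for positive $a_i$ with sum $g-2+p$. With $(-1)!!=1$, the formula also
holds when exactly one exponent, say $a_1$, is zero. This follows from the
string equation by induction on $p$, since $\sum_{i>1}(2a_i-1)=2g-3+p$.

On $M^{rt}_{g,p}$, let
$$\Delta=\det(\psi_i^{j-1})_{1\le i,j\le p},\qquad
\eta=\psi_1+\cdots+\psi_p.$$
Put $r=g-1-(p-1)^2$. The hypothesis says $0\le e-\binom p2\le r$. By
Pieri's rule, the polynomial $\Delta\eta^r$ is a nonempty sum of
determinants $\det(\psi_i^{x_j})$ with $0\le x_1<\cdots<x_p$.

Each monomial of $\Delta$ has only one zero exponent. So, by
\eqref{faber}, $\epsilon(\Delta\det(\psi_i^{x_j}))$ is a positive multiple
of
$$\det\left(\frac1{(2x_j+2i-3)!!}\right)_{1\le i,j\le p}.$$
Multiply column $j$ by $(2x_j+2p-3)!!$. The entry in row $i$ becomes a
polynomial in $x_j$ of degree $p-i$ with positive leading coefficient. The
determinant is thus a positive multiple of $\prod_{i<j}(x_i-x_j)$, and its
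sign does not depend on $x$. Hence $\epsilon(\Delta^2\eta^r)\ne0$.

By \eqref{tail}, alternation in all $p$ markings kills every class
\eqref{strata} with a tail. The alternating classes $\Delta\eta^i$ are
therefore pull-backs of alternating classes in $R^*(C^p)$. Take
$\alpha=\Delta\eta^i$ and $\alpha'=\Delta\eta^{r-i}$ with $i=e-\binom p2$.
\end{proof}

\subsection{Adding markings}

\begin{prop}\label{add}
If $(l,b,k)$ is realized, then so are
$$(l,b+1,k),\qquad(l,b+1,k+1),\qquad(l+1,b+1,k+1).$$
\end{prop}

\begin{proof}
Let $\alpha$ be alternating in $F$, with $|F|=l$ and
$\epsilon(\alpha\alpha')\ne0$. For a new point $x$, we have
$\epsilon(\alpha\alpha'K_x)=(2g-2)\epsilon(\alpha\alpha')$. So $\alpha$ and
$\alpha K_x$ realize the first two triples.

For two new points $x$ and $y$, the class
$$\beta=\alpha D_{xy}-\sum_{i\in F}(i\ x)\cdot(\alpha D_{xy})$$
is alternating in $F\cup\{x\}$. Here $(i\ x)$ is a transposition. If $\pi$
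forgets $x$ and $y$, then \eqref{rules} and \eqref{push} give
$$\pi_*(\beta D_{xy})=(2-2g-l)\,\alpha.$$
Hence $\epsilon(\beta D_{xy}\alpha')\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i) and (iii)}
For (iii), start from the triple $(p,0,e)$ of Proposition \ref{vand} and
apply the third operation of Proposition \ref{add} a total of $n-l$ times.
The result is $(l,n-l,k)$.

The condition in (i) is necessary by \eqref{fp}. By the case $p=1$ just
treated, $(l,l-1,k)$ is realized for $l-1\le k\le g+l-2$. The remaining
$n-2l+1\ge0$ markings are added with the first two operations. We obtain
every $k$ from $l-1$ to $g-1+n-l$. \qed

\vspace{7pt}
The classes constructed survive in the Gorenstein quotient. So Theorem
\ref{main} holds for $\overline R^*(\Mrt)$ as well.

\subsection{Proof of Corollaries \ref{exact} and \ref{total}}
For $p\ge1$, the inequality $\binom p2\le e$ is equivalent to
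$(p-1)^2\le2k-n+1$, and so to $l\le\mathsf L(n,k)$. For $p\le1$, the
inequality $l-1\le k$ is equivalent to $l\le\mathsf L(n,k)$. Replacing $k$
by $k'$ turns these inequalities into the upper limits in (iii) and (i).
Since $\mathsf L$ is nondecreasing in $k$, Theorem \ref{main} gives
$$\mathsf L(n,\min(k,k'))\le\ell(\overline R^k)\le\ell(R^k)
\le\mathsf L(n,k).$$
This settles the case $k\le k'$. The representations $\overline R^k$ and
$\overline R^{k'}$ are dual, hence isomorphic, which settles the
Gorenstein quotient.

For $p\le4$, Theorem \ref{main} gives a necessary and sufficient
condition. In general, condition (ii) implies
$$g\ge\binom p2+\left\lfloor\frac{p^2}4\right\rfloor,\qquad
2k'\ge n+p-4+2\left\lfloor\frac{p^2}4\right\rfloor.$$
So $p\ge5$ forces $g\ge16$ and $2k'\ge n+13$. Corollary \ref{exact}
follows.

The first of these inequalities implies $3p^2-2p-1\le4g$, or
$$p\le\tfrac13\big(1+2\sqrt{3g+1}\big).$$
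The interval in (iii) is nonempty exactly when $p\le1+\sqrt{g-1}$. These
are the two bounds of Corollary \ref{total}. \qed

\subsection{The remaining range}\label{open}
We have not determined the length in every degree. Theorem \ref{main}
leaves open exactly the cases
$$p\ge5,\qquad e\ge\binom p2,\qquad
g-\binom{p-1}2\le e\le g-\left\lfloor\frac{p^2}4\right\rfloor.$$
There, every class alternating in $l$ markings lies in the kernel of the
socle pairing. Such classes are difficult to detect. For $M_g$, a nonzero
element of the kernel was found only recently, by Pixton \cite{P2}, with a
computer search.

The first open case is whether
$$\prod_{i<j}(\psi_i-\psi_j)\in R^{10}(M^{rt}_{16,5})$$
vanishes. On $M_{16,5}$, the degree $10$ relations of \cite{P1} carry
labels $a_i\not\equiv2\bmod3$ at the markings, with $\sum a_i\le13$. Since
$0+1+3+4+6=14$, two labels agree, and each relation is killed by
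alternation. If these relations are complete in this case, the class is
nonzero and the length is the one allowed by Theorem \ref{main}(ii).

\end{document}
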